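\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\imb}{imb}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\CW}{\textsc{Cutwidth}\xspace}
\newcommand{\OLA}{\textsc{Optimal Linear Arrangement}\xspace}
\newcommand{\IMB}{\textsc{Imbalance}\xspace}
\newcommand{\ES}{\textsc{Exact Splitting}\xspace}
\newcommand{\BP}{\textsc{Exact Bin Packing}\xspace}
\newcommand{\NP}{\textsf{NP}\xspace}
\newcommand{\FPT}{\textsf{FPT}\xspace}
\newcommand{\XP}{\textsf{XP}\xspace}
\newcommand{\Wone}{\textsf{W[1]}\xspace}
\newcommand{\prob}[3]{\begin{center}\fbox{\begin{minipage}{.93\textwidth}
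#1\\[2pt]
\begin{tabular}{@{}p{.08\textwidth}p{.87\textwidth}@{}}
\emph{Input:} & #2\\
\emph{Task:} & #3
\end{tabular}\end{minipage}}\end{center}}

\title{Cutwidth Is NP-Complete on Interval Graphs and Cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the \CW problem in dense graph classes.
The task is to order the vertices of a graph on a line so that every gap between consecutive vertices is crossed by few edges.

We prove that \CW is \NP-complete on trivially perfect graphs.
This settles its complexity on interval graphs, which was left open by Heggernes, Lokshtanov, Mihai, and Papadopoulos, and also on cographs and on permutation graphs.

We further show that \OLA and \IMB are \NP-complete on trivially perfect graphs.
Thus all three problems are hard for constant modular-width.
Finally, \OLA parameterized by the twin cover number is \Wone-hard and belongs to \XP.
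\end{abstract}

\section{Introduction}
We study the \CW problem and two closely related layout problems.
Let $G=(V,E)$ be a graph with $n$ vertices.
A \emph{layout} of $G$ is a bijection $\pi\colon V\to\{1,\dots,n\}$, which we read as an ordering from left to right.
For $Y\subseteq V$ let $\cut(Y)$ be the number of edges with exactly one end in $Y$.
The \emph{width} of $\pi$ is the maximum of $\cut(Y)$ over all prefixes $Y$ of $\pi$.

\prob{\CW}{A graph $G$ and an integer $K$.}{Decide whether $G$ has a layout of width at most $K$.}

Let $b(v)$ be the number of neighbors of $v$ to its left minus the number of neighbors to its right.
We put
\[
\cost(\pi)=\sum_{uv\in E}|\pi(u)-\pi(v)|
\qquad\text{and}\qquad
\imb(\pi)=\sum_{v\in V}|b(v)|\,.
\]
The \OLA problem asks for a layout with $\cost(\pi)\le K$, and the \IMB problem for a layout with $\imb(\pi)\le K$.

\paragraph{Motivation}
Layout problems come from circuit design and graph drawing; see the survey~\cite{DPS02}.
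The three objectives describe one sequence, namely the cuts of the successive prefixes.
The width is its maximum, the cost is its sum, and the imbalance is its total variation.
Interval graphs and cographs are two of the basic classes on which hard problems tend to become easy.
For instance, pathwidth, the vertex analogue of cutwidth, is computable in polynomial time on both.

\subsection{Previous Results}
\CW is \NP-complete even on planar graphs of maximum degree three and on graphs of bounded pathwidth~\cite{MS88}.
It is polynomial on trees~\cite{Yan85}, on proper interval graphs~\cite{YZ95}, and on bipartite permutation graphs~\cite{HHLN12}.
Heggernes et al.~\cite{HLMP11} gave a linear-time algorithm for threshold graphs, proved \NP-completeness on split graphs, and left interval graphs open.
Lilleeng~\cite{Lil14} gave a polynomial-time algorithm for superfragile graphs.
Both threshold graphs and superfragile graphs are trivially perfect.
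To our knowledge, the complexity on trivially perfect graphs, on cographs, and on permutation graphs was unknown as well.

\OLA is polynomial on trees~\cite{Chu84}.
Cohen et al.~\cite{CFHKK06} proved that it is \NP-hard on interval graphs and on permutation graphs.
\IMB is \NP-complete on split graphs and polynomial on proper interval graphs~\cite{GB19}.

All three problems are \FPT when parameterized by the vertex cover number~\cite{FLMRS08,Lok15}.
\IMB is \FPT for the neighborhood diversity~\cite{Bak18} and in \XP for the twin cover number~\cite{MM21}.
Very recently, Jacobsen et al.~\cite{Jac26} proved that \CW is \FPT for the neighborhood diversity, and that \CW and \IMB are \Wone-hard for the twin cover number.
They also report independent work of Lee on \CW and twin cover.

\subsection{Our Results}
Our main result is the following theorem.
The depth of a trivially perfect graph is defined in Section~\ref{sec:prelim}.

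\begin{theorem}\label{thm:cw}
\CW is \NP-complete on trivially perfect graphs, even on those of depth three.
\end{theorem}

The trivially perfect graphs of depth at most two are the superfragile graphs.
Hence, by~\cite{Lil14}, the bound on the depth is optimal unless $\textsf{P}=\NP$.

The proof builds on an idea that Dvořák, Knop, and Toufar~\cite{DKT} used for \textsc{Majority Target Set Selection}.
Their check gadget consists of cliques that have the same neighbors outside but different sizes.
The size of a clique determines the threshold at which it reacts to a count, so a single module performs many different comparisons.
Each comparison is only an inequality.
They store a number as two counts with a fixed sum, which turns two inequalities into an equality.
We show that layouts admit the same mechanism.
In the presence of a large universal clique, the size of any other clique limits the number of vertices that may precede it.
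The two sides of the universal clique hold the two complementary counts.

A second reduction deals with the other two objectives.
For \OLA it strengthens both hardness results of Cohen et al.~\cite{CFHKK06} at once.

\begin{theorem}\label{thm:ola}
\OLA and \IMB are \NP-complete on trivially perfect graphs.
\end{theorem}

\begin{corollary}\label{cor:classes}
\CW, \OLA, and \IMB are \NP-complete on interval graphs, on cographs, on permutation graphs, and on graphs of constant modular-width.
\end{corollary}

The second reduction also gives a parameterized lower bound, which we complement with an algorithm.
Table~\ref{tab:map} shows the resulting picture.

\begin{theorem}\label{thm:tcHard}
\OLA is \Wone-hard parameterized by the twin cover number, even on trivially perfect graphs.
The same holds for \IMB.
\end{theorem}

\begin{theorem}\label{thm:tcXP}
\OLA can be solved in time $n^{\BigO(k^2)}$ on graphs with a twin cover of size $k\ge 1$.
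\end{theorem}

For \IMB, the new part of Theorem~\ref{thm:tcHard} is only the restriction on the graph class.

\begin{table}[tb]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Parameter & \CW & \IMB & \textsc{Linear Arrangement}\\
\hline
Vertex cover & \FPT~\cite{FLMRS08} & \FPT~\cite{FLMRS08} & \FPT~\cite{Lok15}\\
Neighborhood diversity & \FPT~\cite{Jac26} & \FPT~\cite{Bak18} & ?\\
Twin cover & \Wone-hard~\cite{Jac26} & \Wone-hard~\cite{Jac26} & \Wone-hard, Thm~\ref{thm:tcHard}\\
Modular-width & \NP-hard, Thm~\ref{thm:cw} & \NP-hard, Thm~\ref{thm:ola} & \NP-hard, Thm~\ref{thm:ola}\\
\hline
\end{tabular}
\caption{The three problems under parameters for dense graphs. The results in the last row hold for a constant value of the parameter.}
\label{tab:map}
\end{table}

\section{Preliminaries}\label{sec:prelim}
All graphs are simple and undirected.
The \emph{join} of two disjoint graphs is their union together with all edges between them.
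We write $\cut_H$ for the cut function of a graph $H$.
Since a set and its complement have the same cut, reversing a layout changes none of the three objectives.

\paragraph{Trivially Perfect Graphs}
The empty graph has \emph{depth} $0$.
A graph has depth at most $d$ if each of its components is the join of a nonempty clique with a graph of depth at most $d-1$.
A graph is \emph{trivially perfect} if it has finite depth.
Equivalently, it can be built by taking disjoint unions and adding universal vertices.

A \emph{cograph} is a graph built from single vertices by disjoint unions and joins.
The trivially perfect graphs are exactly the interval graphs that are cographs, and every cograph is a permutation graph~\cite{BLS99}.
Cographs have modular-width at most two~\cite{GLO13}.
Thus Corollary~\ref{cor:classes} follows from Theorems~\ref{thm:cw} and~\ref{thm:ola}.

\paragraph{Twin Cover}
Two vertices are \emph{true twins} if they have the same closed neighborhood.
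A set $Z\subseteq V$ is a \emph{twin cover}~\cite{Gan11} if every component of $G-Z$ consists of pairwise true twins of $G$.
These components are called \emph{twin cliques}.
The \emph{twin cover number} is the minimum size of a twin cover.
Given a twin cover, we call a layout \emph{clean} if every twin clique occupies consecutive positions.

\section{Positive Results}
In this section we prove Theorem~\ref{thm:tcXP}.
Gorzny and Buss~\cite{GB19} showed that true twins may be kept together when minimizing the width or the imbalance.
We need the corresponding fact for the cost, here and in Section~\ref{sec:ola}, and include its short proof.

\begin{lemma}\label{lem:clean}
For every twin cover of a graph, some layout of minimum cost is clean.
\end{lemma}
\begin{proof}
Call a set of three vertices \emph{counted} if its leftmost and its rightmost vertex are adjacent.
The cost of a layout equals $|E|$ plus the number of counted triples.

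Let $C$ be a twin clique.
Fix the order of $V\setminus C$ and regard the vertices of $C$ as inserted into the places before, between, and after the other vertices.
We classify the triples by the number of their vertices in $C$.
\begin{itemize}
\item Triples with no vertex or with three vertices in $C$ contribute a constant.
\item Triples with one vertex in $C$ contribute $\sum_{v\in C}F(p_v)$, where $p_v$ is the place of $v$. The function $F$ is the same for all $v\in C$, since they are twins.
\item Consider a triple with two vertices in $C$ and a third vertex $u$. If $u$ is adjacent to $C$, the triple is always counted. Otherwise it is counted exactly when $u$ lies in the middle.
\end{itemize}
Move all of $C$ to a place that minimizes $F$ among the places occupied by $C$.
None of the three contributions increases.
An occupied place is not inside a twin clique that is already consecutive, so such cliques remain consecutive.
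We repeat this for every twin clique.
\end{proof}

\paragraph{Structure of the Solution}
We find a twin cover $Z$ of size at most $k$ by exhaustive search and try all $n^{\BigO(k)}$ choices for the positions of its vertices.
The remaining positions form at most $k+1$ intervals, which we call \emph{gaps}.
Among the clean layouts that extend this choice, the edges inside $Z$ and inside the twin cliques have a fixed total length.

For a twin clique $C$ and a gap $g$, let the \emph{slope} $d(C,g)\in\{-k,\dots,k\}$ be the number of neighbors of $C$ in $Z$ to the left of $g$ minus the number of those to the right.
If a vertex of $C$ has position $p$ in $g$, then its edges to $Z$ have total length $d(C,g)\cdot p+c(C,g)$, where $c(C,g)$ is a known integer independent of $p$.
Suppose $C$ immediately precedes $C'$ in $g$.
Exchanging them changes the cost by
\[
|C|\,|C'|\,\bigl(d(C,g)-d(C',g)\bigr)\,.
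\]
Hence, in an optimal clean layout, the slopes do not increase along any gap.
Every gap is therefore divided into $2k+1$ possibly empty \emph{slots}, one for each slope, in decreasing order.

\paragraph{Finishing the Algorithm}
We try all $n^{\BigO(k^2)}$ choices for the lengths of the slots.
This fixes the sum of all terms $d(C,g)\cdot p$.
It remains to assign a gap $g$ to every twin clique $C$, which then goes into the slot of slope $d(C,g)$.
All slots must be filled exactly, and the sum of the values $|C|\cdot c(C,g)$ is to be minimized.
We process the cliques one by one and store the best value for each of the $n^{\BigO(k^2)}$ vectors of current slot loads.
Every assignment that fills the slots yields a layout of the computed cost.
By Lemma~\ref{lem:clean}, one of these layouts is optimal.
This proves Theorem~\ref{thm:tcXP}.

\section{Hardness}
In this section we prove Theorems~\ref{thm:cw}, \ref{thm:ola}, and~\ref{thm:tcHard}.
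Membership in \NP is clear in all cases.
We reduce from the following two problems.

\prob{\ES}{A finite set $U$ and four-element subsets $S_1,\dots,S_q\subseteq U$.}{Decide whether $U$ has a \emph{splitting}, that is, a partition into two parts each of which contains exactly two elements of every $S_j$.}

This problem is \NP-hard.
Indeed, given a family of triples, it is \NP-hard to decide whether some set meets each triple in exactly one element~\cite{Sch78}, \cite[problem LO4]{GJ79}.
Add one new common element to all triples.
A partition is then a splitting if and only if the part with the new element meets each original triple exactly once.

\prob{\BP}{Positive integers $a_1,\dots,a_p$, $r$, and $B$ in unary, with $\sum_i a_i=rB$.}{Decide whether there is a \emph{packing}, that is, a partition of $a_1,\dots,a_p$ into $r$ groups of sum $B$ each.}

This problem is \NP-hard, as it contains \textsc{3-Partition}~\cite{GJ79}.
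It is also \Wone-hard parameterized by $r$.
Jansen et al.~\cite{JKMS13} proved this for unary bin packing with $r$ bins, and one obtains the exact version by adding items of size one.

\subsection{Cutwidth}
Let $(U,S_1,\dots,S_q)$ be an instance of \ES.
We may assume that every element lies in some $S_j$, so $|U|\le 4q$.

\subsubsection{Overview}
Our graph is the join of a clique $Q$ of size $m$ with a disconnected graph $H$.
We choose the bound $K$ so that the edges incident with $Q$ use all of it at the middle of $Q$.
Then no component of $H$ can cross this point.
Each element of $U$ is represented by a component, and its side gives its part of the splitting.

Now walk from an end of the layout towards $Q$.
Every vertex of $H$ that we pass adds $m$ to the cut, and in the middle of a clique of size $s$ another $s^2/4$ edges are cut.
So a large clique must be close to an end, and its size acts as a deadline.
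We represent $S_j$ by four cliques of equal size, one in the component of each of its elements.
The sizes form an arithmetic progression, chosen so that each deadline admits two cliques for $S_j$ on a side but not three.
The two counts add up to four, so both are equal to two.

Jacobsen et al.~\cite{Jac26} also obtain an exact split from two opposite inequalities.
They use two dedicated cover vertices for each set, held in order by many paths, and their graphs are neither interval graphs nor cographs.
Following~\cite{DKT}, we let the sizes of the cliques distinguish the sets.

\subsubsection{Construction}
Let $\varphi(x)=x^2/4-x/2$; this function is increasing for $x\ge1$.
For $j=1,\dots,q$ we put
\[
\sigma_j=4(q+j),\qquad
\beta_j=2\sum_{i=j}^{q}\sigma_i,\qquad
\psi_j=\beta_j+\varphi(\sigma_j)\,.
\]
These are positive integers.
We have $\varphi(x+4)-\varphi(x)=2x+2$ and $\beta_j-\beta_{j+1}=2\sigma_j$.
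Hence $\psi_{j+1}=\psi_j+2$.
Further, let
\[
\kappa=\psi_q+1,\qquad m=4\beta_1,\qquad N=2m\kappa-\frac m2,\qquad K=m^2\kappa\,.
\]
Both $m$ and $N$ are even.
We will use three properties of these numbers:
\begin{gather}
1\le \kappa-\psi_j=2(q-j)+1<\sigma_j \quad\text{for all } j,\label{eq:slack}\\
K=\frac{m^2}{4}+\frac{mN}{2},\label{eq:K}\\
\frac N2\ge m\beta_1+|U|.\label{eq:room}
\end{gather}
The first two are immediate.
For the third, note that $\kappa\ge\beta_1+1$, and so $N/2=m(\kappa-\frac14)\ge m\beta_1+\frac34m$, while $|U|\le4q\le\frac34m$.

\paragraph{Selection Gadget}
Let $u\in U$.
For each $j$ with $u\in S_j$ we create a clique with $m\sigma_j$ vertices and call it a clique of \emph{level} $j$.
We add one \emph{apex} vertex adjacent to all vertices of the cliques created for $u$.
These cliques and the apex form the \emph{selection gadget} of $u$, which is connected.
In total there are four cliques of each level, and the gadgets have $2m\beta_1+|U|$ vertices.

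\paragraph{The Graph}
Let $H$ be the disjoint union of all selection gadgets and of enough isolated vertices to make $|V(H)|=N$.
This is possible by~\eqref{eq:room}.
Let $G$ be the join of $H$ with a clique $Q$ on $m$ vertices.

\begin{observation}\label{obs:G}
The graph $G$ is trivially perfect of depth at most three.
It has $\BigO(q^4)$ vertices and can be constructed in polynomial time.
\end{observation}

Suppose a set $Y\subseteq V(G)$ has $i$ vertices in $Q$ and $y$ vertices in $H$.
Then
\begin{equation}\label{eq:cut}
\cut(Y)=g(i,y)+\cut_H(Y\setminus Q),\quad\text{where}\quad g(i,y)=i(m-i)+i(N-y)+(m-i)y\,.
\end{equation}
For every $y$ the function $g(i,y)$ is concave in $i$, and by~\eqref{eq:K} it satisfies
\begin{equation}\label{eq:ends}
g(0,y)=my\qquad\text{and}\qquad g(m/2,y)=K\,.
\end{equation}

\subsubsection{Splitting Gives Layout}

\begin{lemma}\label{lem:cwYes}
If $U$ has a splitting, then $G$ has a layout of width at most $K$.
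\end{lemma}
\begin{proof}
We put the gadgets of one part to the left of $Q$ and those of the other part to the right.
Each side receives two cliques of every level, which have $m\beta_1$ vertices in total.
By~\eqref{eq:room} we can distribute the isolated vertices of $H$ so that each side has exactly $N/2$ vertices.
On each side, going from the end of the layout towards $Q$, we place
\begin{enumerate}
\item the cliques in the order of decreasing level, each on consecutive positions, and then
\item the apex vertices and the isolated vertices in any order.
\end{enumerate}
The number of edges incident with the apex vertices of one side is $m\beta_1=m^2/4$ in $H$.
By symmetry it suffices to bound the cuts of the prefixes $Y$ that end on the left side or in $Q$.

Suppose $Y$ ends with the $z$-th vertex of a clique of level $j$, and let $s=m\sigma_j$.
The cliques of level at least $j$ on the left side have $m\beta_j$ vertices, so $|Y|\le m\beta_j-s+z$.
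The edges of $H$ that leave $Y$ are $z(s-z)$ edges of this clique and at most $m^2/4$ apex edges.
Using $z(s+m-z)\le(s+m)^2/4$ we obtain
\begin{align*}
\cut(Y)&\le m(m\beta_j-s+z)+z(s-z)+\frac{m^2}4\\
&\le m^2\beta_j-ms+\frac{(s+m)^2}{4}+\frac{m^2}{4}
= m^2\Bigl(\psi_j+\frac12\Bigr)\le K\,.
\end{align*}

If $Y$ ends with an apex or an isolated vertex, then only apex edges of $H$ leave $Y$.
Thus $\cut(Y)\le mN/2+m^2/4=K$.

Finally, if $Y$ ends with the $i$-th vertex of $Q$, then no edge of $H$ leaves $Y$.
Thus $\cut(Y)=g(i,N/2)=i(m-i)+mN/2\le K$.
\end{proof}

\subsubsection{Layout Gives Splitting}
Let $\pi$ be an arbitrary layout of $G$ of width at most $K$.
We do not assume that any clique is consecutive in $\pi$.
Let $L$ be the shortest prefix that contains $m/2$ vertices of $Q$, and let $R=V(G)\setminus L$.
We call $L$ and $R$ the \emph{sides} of $\pi$.

\begin{lemma}\label{lem:sides}
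Every selection gadget is contained in one side.
\end{lemma}
\begin{proof}
By~\eqref{eq:cut} and~\eqref{eq:ends} we have $K\ge\cut(L)=K+\cut_H(L\setminus Q)$.
So no edge of $H$ joins the two sides, and the gadgets are connected subgraphs of $H$.
\end{proof}

The next lemma is the one-sided test performed by the cliques of level $j$.

\begin{lemma}\label{lem:check}
For every $j$ and each side, the cliques of level at least $j$ on that side have fewer than $m(\beta_j+\sigma_j)$ vertices in total.
\end{lemma}
\begin{proof}
The only property of $L$ that we use is that it is a prefix with $m/2$ vertices of $Q$.
The set $R$ has this property in the reversed layout, so it suffices to treat $L$.

Let $\mathcal C$ be the family of cliques of level at least $j$ in $L$, and let $t$ be their total size.
We may assume that $\mathcal C\neq\emptyset$.
Let $Y\subseteq L$ be the shortest prefix that contains at least half of the vertices of every clique in $\mathcal C$.
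All these cliques have even size.
Hence the last vertex of $Y$ lies in a clique $C\in\mathcal C$ that has exactly half of its vertices in $Y$.

Put $i=|Y\cap Q|$ and $y=|Y\setminus Q|$.
Since $0\le i\le m/2$, concavity and~\eqref{eq:ends} give $g(i,y)\ge\min(my,K)$.
Some edges of $C$ leave $Y$, so $g(i,y)<K$ by~\eqref{eq:cut}.
It follows that $g(i,y)\ge my$, and therefore
\begin{equation}\label{eq:deadline}
my+\cut_H(Y\setminus Q)\le K\,.
\end{equation}

A clique of size $s$ with $z$ vertices in $Y$ contributes $mz+z(s-z)$ to the left-hand side of~\eqref{eq:deadline}.
For a clique in $\mathcal C\setminus\{C\}$ we have $z\ge s/2\ge m$, so it contributes at least $mz+m(s-z)=ms$.
The clique $C$ has size $s=m\sigma_{j'}$ for some $j'\ge j$, and it contributes
\[
\frac{ms}{2}+\frac{s^2}{4}=ms+m^2\varphi(\sigma_{j'})\ge ms+m^2\varphi(\sigma_j)\,.
\]
Summing up, we get $mt+m^2\varphi(\sigma_j)\le K=m^2\kappa$.
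By~\eqref{eq:slack} we conclude that
\[
t\le m\bigl(\kappa-\varphi(\sigma_j)\bigr)=m(\beta_j+\kappa-\psi_j)<m(\beta_j+\sigma_j)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:cwNo}
If $G$ has a layout of width at most $K$, then $U$ has a splitting.
\end{lemma}
\begin{proof}
We show for $j=q,q-1,\dots,1$ that each side contains exactly two cliques of level $j$.
Suppose this holds for all levels above $j$.
If a side contains at least three cliques of level $j$, then its cliques of level at least $j$ have total size at least
\[
3m\sigma_j+2m\sum_{i>j}\sigma_i=m(\beta_j+\sigma_j)\,.
\]
This contradicts Lemma~\ref{lem:check}.
So each side contains at most two of the four cliques.
By Lemma~\ref{lem:sides} every clique lies in a side, so both counts are equal to two.

Partition $U$ according to the sides of the selection gadgets.
The cliques of level $j$ belong to the gadgets of the four elements of $S_j$.
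Hence this partition is a splitting.
\end{proof}

Theorem~\ref{thm:cw} follows from Observation~\ref{obs:G} and Lemmas~\ref{lem:cwYes} and~\ref{lem:cwNo}.

\subsection{Linear Arrangement and Imbalance}\label{sec:ola}
Let $(a_1,\dots,a_p,r,B)$ be an instance of \BP.

\subsubsection{Overview}
Both objectives favor a vertex that has equally many neighbors on its two sides.
If these neighbors form large cliques, then such a vertex, which we call a \emph{hub}, tests whether two complementary counts are equal.
Misra and Mittal~\cite{MM21} used a single hub in this way to encode \textsc{Partition} in a succinct version of \IMB.
We need many hubs that divide one sequence of cliques at prescribed points, and their neighborhoods have to be nested.
Each hub will therefore see one more clique than the previous one.
The additional clique displaces the point of balance by a prescribed distance.
This distance is so large that only one direction is possible, and so the hubs zigzag over the boundaries of the bins.

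\subsubsection{Balancing Gadget}
We first describe the gadget in terms of weights.
There are \emph{items} of weights $a_1,\dots,a_p$ and one more item, the \emph{spacer}, of weight $rB+1$.
Their total weight is $T=2rB+1$.
For $j=1,\dots,r$ let $s_j=T-jB$, so that
\[
T>s_1>\dots>s_r>rB\,.
\]
We add \emph{counterweights} $P_0,\dots,P_r$, where $P_0$ has weight $T$ and $P_j$ has weight $2s_j$ for $j\ge1$.
Items and counterweights are called \emph{objects}.
There are $r+1$ hubs $h_0,\dots,h_r$.
The hub $h_j$ \emph{sees} all items and the counterweights $P_0,\dots,P_j$.

Consider a linear order of the objects and the hubs.
A hub is \emph{balanced} if the objects it sees have the same total weight on its two sides.
The order is \emph{balanced} if all hubs are.
It is \emph{nested} if the objects seen by any one hub are consecutive among all objects.

\begin{lemma}\label{lem:balance}
If there is a packing, then there is a balanced nested order.
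If there is a balanced order, then there is a packing.
\end{lemma}
\begin{proof}
Define $x_0,\dots,x_r$ by $x_{2i}=iB$ and $x_{2i-1}=T-iB$.
Then $x_j-x_{j-1}$ is equal to $s_j$ for odd $j$ and to $-s_j$ for even $j$.

Suppose there is a packing.
List the items of $\lfloor r/2\rfloor$ groups, then the spacer, and then the items of the other $\lceil r/2\rceil$ groups, keeping each group together.
Every $x_j$ is the weight of an initial segment of this list, and we put $h_j$ directly after that segment.
For $j=0,\dots,r$ we then add $P_j$ at the left end if $j$ is even and at the right end if $j$ is odd.
The resulting order is nested, and $h_0$ is balanced.
Passing from $h_{j-1}$ to $h_j$ transfers items of weight $s_j$ from one side of the hub to the other.
The counterweight $P_j$ has weight $2s_j$ and lies on the side that lost these items.
By induction all hubs are balanced.

Conversely, take a balanced order, and let $y_j\in[0,T]$ be the weight of the items to the left of $h_j$.
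The hub $h_0$ sees a total weight of $2T$, and $P_0$ has weight $T$.
So all items lie on the other side of $h_0$ than $P_0$.
After reversing the order if necessary, we have $y_0=0=x_0$.

Let $j\ge1$ and assume that $y_{j-1}=x_{j-1}$.
Let $w$ be the weight of the objects that are seen by $h_{j-1}$ and lie between $h_{j-1}$ and $h_j$.
As $h_{j-1}$ is balanced, the weights of its objects on the two sides of $h_j$ differ by $2w$.
The only further object seen by $h_j$ is $P_j$, so $w=s_j$.
Each of $P_0,\dots,P_{j-1}$ is heavier than $s_j$.
Thus only items contribute to $w$, and $|y_j-y_{j-1}|=s_j>rB$.
If $j$ is odd, then $y_{j-1}\le rB$, which forces $y_j=y_{j-1}+s_j$.
If $j$ is even, then $y_{j-1}\ge T-rB$, which forces $y_j=y_{j-1}-s_j$.
In both cases $y_j=x_j$.

Consequently, the sequence of items has initial segments of weights
\[
0,\ B,\ \dots,\ \lfloor r/2\rfloor B
\qquad\text{and}\qquad
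T-\lceil r/2\rceil B,\ \dots,\ T-B,\ T\,.
\]
They delimit $r$ disjoint groups of items, each of weight $B$.
The spacer is too heavy to lie in such a group, so these groups form a packing.
\end{proof}

\subsubsection{Construction}
Let $W$ be the total weight of all objects, and put
\[
\Lambda=10(r+1)^2W\qquad\text{and}\qquad M=\Lambda W\,.
\]
To obtain the graph $G'$, we replace every object of weight $w$ by a clique with $\Lambda w$ vertices.
These \emph{object cliques} have even sizes and $M$ vertices in total.
The hubs are single vertices and are pairwise adjacent.
Each hub is also adjacent to all vertices of the cliques of the objects it sees.
There are no other edges.

\begin{observation}\label{obs:Gprime}
The graph $G'$ is trivially perfect and can be constructed in polynomial time.
The $r+1$ hubs form a twin cover whose twin cliques are the object cliques.
\end{observation}
\begin{proof}
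Start with the disjoint union of the cliques of the items.
For $j=0,\dots,r$, add the clique of $P_j$ as a new component and then add $h_j$ as a universal vertex.
The result is $G'$.
The remaining claims are immediate.
\end{proof}

Orders of the objects and hubs correspond to clean layouts of $G'$.
In such a layout, the numbers of non-hub neighbors on the two sides of a hub are equal if the hub is balanced, and they differ by at least $\Lambda$ otherwise.

\subsubsection{Finishing the Reduction}
Let $2N_j$ be the number of non-hub neighbors of $h_j$.
With $C$ ranging over the object cliques, we define
\[
A=\sum_C\frac{|C|^3-|C|}{6}+\sum_{j=0}^rN_j(N_j+1)
\qquad\text{and}\qquad
A'=\sum_C\frac{|C|^2}{2}\,.
\]

\begin{lemma}\label{lem:ola}
There is a packing if and only if $G'$ has a layout of cost at most $A+2r(r+1)M$.
\end{lemma}
\begin{proof}
The edges of $G'$ are partitioned into the object cliques, the \emph{stars} formed by each hub with its non-hub neighbors, and the edges between hubs.
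Every layout of a clique of size $s$ has cost $(s^3-s)/6$.
A layout of the star of $h_j$ with $N_j+\delta$ and $N_j-\delta$ leaves on the two sides has cost $N_j(N_j+1)+\delta^2$.

Suppose there is a packing.
Take the clean layout given by the balanced nested order of Lemma~\ref{lem:balance}.
The layouts induced on the object cliques and on the stars have total cost $A$.
Since the order is nested, an edge of a star is longer than in its induced layout only because of the other hubs.
There are at most $(r+1)M$ such edges, so this adds at most $r(r+1)M$.
The $r(r+1)/2$ edges between hubs have length at most $M+r\le2M$ each, which adds at most $r(r+1)M$ again.

Suppose there is no packing.
By Lemma~\ref{lem:clean} some optimal layout is clean, and by Lemma~\ref{lem:balance} one of its hubs is not balanced.
The star of this hub has $|\delta|\ge\Lambda/2$.
No edge is shorter than in an induced layout, so the cost is at least
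\[
A+\frac{\Lambda^2}{4}=A+\frac52(r+1)^2M>A+2r(r+1)M\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:imb}
There is a packing if and only if $G'$ has a layout of imbalance at most $A'+2(r+1)^2W$.
\end{lemma}
\begin{proof}
For an object clique $C$ of size $s$, let $c_1,\dots,c_s$ be its vertices from left to right.
The edges inside $C$ contribute $2i-s-1$ to $b(c_i)$, and $\sum_i|2i-s-1|=s^2/2$.

Suppose there is a packing, and take the same layout as in Lemma~\ref{lem:ola}.
Only the other hubs contribute to $b(h_j)$, so $|b(h_j)|\le r$.
For an object clique we have $b(c_i)=2i-s-1+d$, where $d$ does not depend on $i$ and $|d|\le r+1$.
Pairing $c_i$ with $c_{s+1-i}$ gives
\[
\sum_{i=1}^s|b(c_i)|=\sum_{i=1}^s\max\bigl(|2i-s-1|,|d|\bigr)\le\frac{s^2}{2}+d^2\,,
\]
because at most $|d|$ odd integers have absolute value less than $|d|$.
There are at most $W$ objects.
Hence the imbalance is at most $A'+(r+1)^2W+r(r+1)\le A'+2(r+1)^2W$.

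Suppose there is no packing, and take any layout.
For a hub $h$ adjacent to $C$, let $e(C,h)$ be the smaller of the numbers of vertices of $C$ on the two sides of $h$.
For other pairs put $e(C,h)=0$.
We have
\begin{equation}\label{eq:imb}
\sum_{i=1}^s|b(c_i)|\ge\sum_{i>s/2}b(c_i)-\sum_{i\le s/2}b(c_i)=\frac{s^2}{2}+2\sum_he(C,h)\,.
\end{equation}
To check the equality, consider an adjacent hub with $e\le s/2$ vertices of $C$ to its left.
It contributes $s/2$ to the first sum and $(s/2-e)-e$ to the second, so it contributes $2e$ to their difference.
The other case is symmetric.

Now represent each object by the vertex $c_{s/2}$ of its clique.
This gives an order of the objects and hubs, and by Lemma~\ref{lem:balance} some hub $h$ is not balanced in it.
If $C$ is adjacent to $h$, then exactly $e(C,h)$ vertices of $C$ lie on the other side of $h$ than the representative of $C$.
Taking the $r$ other hubs into account, we get
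\[
|b(h)|\ge\Lambda-2\sum_Ce(C,h)-r\,.
\]
We add this to the inequalities~\eqref{eq:imb} for all object cliques.
The imbalance is then at least $A'+\Lambda-r>A'+2(r+1)^2W$.
\end{proof}

By Observation~\ref{obs:Gprime}, Lemmas~\ref{lem:ola} and~\ref{lem:imb} give polynomial-time reductions from \BP to both problems on trivially perfect graphs with a twin cover of size $r+1$.
This proves Theorems~\ref{thm:ola} and~\ref{thm:tcHard}.

\section{Conclusions}
We have shown that \CW, \OLA, and \IMB are \NP-complete on graphs that are both interval graphs and cographs.
For \CW the main tool is that clique sizes can act as thresholds, as in~\cite{DKT}, although the problem itself has no thresholds and no activation process.

Our graphs for \CW have depth three, whereas the depth in the second reduction grows with the number of bins.
We do not know whether \OLA or \IMB is \NP-hard on trivially perfect graphs of some fixed depth.
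We also leave open whether \OLA is \FPT when parameterized by the neighborhood diversity.

\end{document}
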